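# Macro-solvers with memory for strongly oscillating stochastic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the slow component of a strongly oscillating SDE can be reproduced by a scheme that keeps only slow variables. Let $\varepsilon$ be the ratio of time scales, observe the trajectory at $n$ equally spaced dates, and measure the error in total variation. For nondegenerate, fully coupled systems with independent noises, the effective equation has an error of exact order $\min(1,\varepsilon n^{3/2})$. The best scheme that remembers its last $m$ values has an error of exact order $\min(1,\varepsilon^{2m}n^{2m+1/2})$. Finite memory therefore gives every order in $\varepsilon$, and each memory length has its own order barrier. We also find the sharp exponents for correlated noises and for the homogenization regime, and we give an explicit scheme that attains them.

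*Keywords:* multi-scale system, averaging, total variation, Markovian closure, order barrier.

## 1. Introduction

We study the slow–fast system

$$
\begin{cases}
dX^\varepsilon_t=(f+\varepsilon^{-1/2}f_1)\,dt+g\,dW_t, & X_0^\varepsilon=x_0\in\mathbb R^{d_x},\\[2pt]
dY^\varepsilon_t=(\varepsilon^{-1}b+\varepsilon^{-1/2}b_1)\,dt+\varepsilon^{-1/2}\sigma\,dW_t, & Y_0^\varepsilon=y_0\in\mathbb R^{d_y},
\end{cases}\tag{1}
$$

where all coefficients are evaluated at $(X^\varepsilon_t,Y^\varepsilon_t)$ and $W$ is a multidimensional Brownian motion. If the fast variable is ergodic for each frozen $x$ and $f_1$ is centered, then $X^\varepsilon$ converges in law to the solution of an *effective equation*

$$
dX_t=F(X_t)\,dt+G(X_t)\,dB_t,\qquad X_0=x_0; \tag{2}
$$

see Pardoux and Veretennikov (2003).

Multi-scale algorithms use this limit to advance the slow variable with steps much longer than $\varepsilon$; see E, Liu and Vanden-Eijnden (2005). Our starting point is García Trillos (2015). He treats independent noises with $f_1=b_1=0$ and lets $g$ depend on the fast variable. Motivated by functionals of the whole trajectory, he proves strong convergence and a limit theorem for a decreasing step algorithm, with errors measured against (2).

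Two questions remain. How faithful are the trajectories of (2) to those of (1)? And how much better can any model formulated in the slow variables be?

For a fixed date, much is known. There are weak rates (Röckner and Xie (2021); Xie and Zhang (2026), uniformly in time), asymptotic expansions (Khasminskii and Yin (2004); Fouque, Lorig and Sircar (2016)), and Edgeworth expansions that are uniform over bounded payoffs (Fukasawa (2011)). For trajectories, Kifer (2020) constructs couplings in the uniform norm. These do not control statistics of many small increments. Indeed, estimators designed for (2) can fail on data from (1) unless the data are subsampled (Pavliotis and Stuart (2007)). For the second question, one commonly fits a Markov chain at a suitable lag (Sarich, Noé and Schütte (2010)) or a discrete-time model with memory (Chorin and Lu (2015)). To our knowledge, the best accuracy available for (1) with a given lag and a given memory has not been determined.

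We answer both questions in total variation, hence for all bounded measurable functionals of $n$ observations at once. In the setting of García Trillos (2015), with smooth and nondegenerate coefficients, the answers are as follows.

- The effective equation is asymptotically exact if and only if $n\ll\varepsilon^{-2/3}$.
- Some Markov chain is asymptotically exact if and only if $n\ll\varepsilon^{-4/5}$.
- Some scheme remembering $m$ values is asymptotically exact if and only if $n\ll\varepsilon^{-4m/(4m+1)}$.

Below each threshold we obtain the exact order of the error. Above it, the laws become singular.

The closest precedents for the first statement are Brown, Wang and Zhao (2003) and Konakov, Mammen and Woerner (2014), who compare subsampled discrete-time models with their diffusion limits. The latter use Edgeworth expansions, as we do. Our main result is the matching pair of bounds for schemes with memory.

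The proof has three steps. First we factorize the transition kernel of (1), in total variation and to all orders in $\varepsilon$. The formal algebra is that of Chapman–Enskog and superadiabatic expansions (Titulaer (1978); Nenciu (1993)). A smoothing estimate justifies it for rough test functions and short times. Next we compute the exact rate at which the conditional law of the fast variable forgets old observations. That such forgetting yields finite-memory approximations is a classical idea (Birch (1962); Atar and Zeitouni (1997)). Finally, a testing argument turns the leading term of this computation into a lower bound for every scheme.

### 1.1. Outline of the paper

Section 2 defines the schemes and states the main theorem. Section 3 collects the tools, and Section 4 proves the theorem. Section 5 gives an explicit optimal scheme, and Section 6 gives examples. Two technical proofs are in the Appendix.

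## 2. Macro-solvers with memory

Fix $T>0$ and $(x_0,y_0)$. For $n\ge1$ put

$$
\delta=T/n,\qquad \eta=\sqrt\varepsilon,\qquad \nu=\sqrt{\varepsilon/\delta}.
$$

Let $\Pi^\varepsilon$ and $\Pi$ be the laws of $(X^\varepsilon_{k\delta})_{1\le k\le n}$ and $(X_{k\delta})_{1\le k\le n}$. We write $\|P-Q\|=\sup_A|P(A)-Q(A)|$.

An *$m$-step scheme* is the law of a sequence $(x_1,\dots,x_n)$ in $\mathbb R^{d_x}$ in which the conditional law of $x_k$ given the past depends only on the $m$ preceding values. The transition kernels are otherwise arbitrary. They may depend on $k$, $n$, $\varepsilon$, the coefficients and the initial point. We denote this class by $\mathcal M_m$.

The class $\mathcal M_1$ contains the skeleton of every diffusion. It also contains every algorithm that runs a fresh micro-simulation at each step, such as those of García Trillos (2015). Schemes that carry a hidden variable from step to step are in general outside these classes.

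### 2.1. Standing hypotheses and main result

Let $V(y)=(1+|y|^2)^{1/2}$. Let $\mathcal C$ be the set of smooth functions $\varphi(x,y)$ such that each partial derivative, including $\varphi$ itself, is bounded by some $CV(y)^\ell$. A family is *bounded in $\mathcal C$* if, for each derivative, $C$ and $\ell$ can be chosen common to the family.

**Hypothesis $(\mathcal H_{\rm reg})$.** All coefficients belong to $\mathcal C$. The matrix $\Sigma=\binom g\sigma$ satisfies $\Sigma\Sigma^*\ge2\lambda I$ for some $\lambda>0$.

**Hypothesis $(\mathcal H_{\rm erg})$.** The functions $\sigma$ and $b_1$ are bounded, and $b(x,y)\cdot y\le -c_1|y|^2+c_2$ with $c_1>0$. Moreover $\int f_1(x,y)\,\mu^x(dy)=0$, where $\mu^x$ is the invariant law of the operator $\mathcal L_0$ below.

With $h=gg^*$, the generator of (1) is $\mathcal L^\varepsilon=\eta^{-2}\mathcal L_0+\eta^{-1}\mathcal L_1+\mathcal L_2$, where

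$$
\begin{aligned}
\mathcal L_0&=\tfrac12\sigma\sigma^*:D_y^2+b\cdot\nabla_y,\\
\mathcal L_1&=f_1\cdot\nabla_x+\sum_{i,j}(g\sigma^*)_{ij}\partial_{x_i}\partial_{y_j}+b_1\cdot\nabla_y,\\
\mathcal L_2&=\tfrac12h:D_x^2+f\cdot\nabla_x .
\end{aligned}
$$

Write

$$
\langle\varphi\rangle=\int\varphi\,d\mu^x,\qquad \mathcal K\varphi=\int_0^\infty\big(e^{t\mathcal L_0}\varphi-\langle\varphi\rangle\big)\,dt .
$$

Thus $\mathcal K\varphi$ is the centered solution of the Poisson equation $-\mathcal L_0\mathcal K\varphi=\varphi-\langle\varphi\rangle$.

The generator of (2) is $\mathcal G_0v=\langle\mathcal L_2v+\mathcal L_1\mathcal K\mathcal L_1v\rangle$. Its diffusion matrix is

$$
H=\big\langle(g+(\nabla_y\mathcal Kf_1)\sigma)(g+(\nabla_y\mathcal Kf_1)\sigma)^*\big\rangle\ge2\lambda I,
$$

and we take $G=H^{1/2}$.

We distinguish three regimes, each with a pair of exponents $(p,q)$.

- **(A)** Averaging with independent noises: $\mathcal L_1=0$, and $(p,q)=(2,2)$.
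- **(B)** Averaging with correlated noises: $f_1=0$, and $(p,q)=(2,1)$.
- **(C)** The general case, and $(p,q)=(1,1)$.

The lower bounds require the leading error terms to be nonzero. To describe these terms, put

$$
\Lambda_1(\xi)=\xi\cdot f_1+\xi\cdot g\sigma^*\nabla_y,\qquad \Lambda_2(\xi)=\tfrac12\,\xi\cdot h\xi .
$$

Define coefficients $\kappa_\alpha(x)$ and a matrix $M(x)=(M_{\beta\alpha})_{|\beta|=q,\,|\alpha|=p}$ by

$$
\sum_{|\alpha|=q+2}\kappa_\alpha\xi^\alpha=
\begin{cases}\langle\Lambda_2\mathcal K\Lambda_21\rangle,&q=2,\\
\langle(\Lambda_1\mathcal K\Lambda_1\mathcal K\Lambda_1+\Lambda_1\mathcal K\Lambda_2+\Lambda_2\mathcal K\Lambda_1)1\rangle,&q=1,\end{cases}
$$

$$
\sum_{\beta,\alpha}\xi^\beta M_{\beta\alpha}\,\xi'^\alpha=\langle\Lambda_q(\xi)\,\mathcal K^2\Lambda_p(\xi')1\rangle .
$$

Let $\phi_x$ be the $N(0,H(x))$ density, and let $\mathsf H_\alpha(x,z)=(-\partial_z)^\alpha\phi_x(z)/\phi_x(z)$ be its Hermite polynomials. Set

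$$
\mathsf H_\kappa=\sum_\alpha\kappa_\alpha\mathsf H_\alpha,\qquad I(x)=\int\mathsf H_\kappa^2\,\phi_x\,dz,\qquad
\mathsf T=(\mathsf H_{\alpha+\beta}-\mathsf H_\alpha\mathsf H_\beta)_{|\alpha|=p,\,|\beta|=q}.
$$

The two nondegeneracy conditions are:

- **(N1)** $I(x_0)>0$.
- **(N2)** For some $z$, the matrix $M(x_0)\mathsf T(x_0,z)$ is not nilpotent.

In regime (A), both hold if $h(x_0,\cdot)$ is not constant and the frozen fast process is reversible (Proposition 6.1).

**Theorem 2.1.** *Assume $(\mathcal H_{\rm reg})$ and $(\mathcal H_{\rm erg})$, and fix $\gamma\in(0,1)$ and $m\ge1$. There are positive constants $c,C,n_0$ such that the following holds for $0<\varepsilon\le1$ and $1\le n\le\varepsilon^{\gamma-1}$.*

*(i) Effective equation.*

- *(a) $\|\Pi^\varepsilon-\Pi\|\le C\sqrt n\,\nu^q$.*
- *(b) Under (N1), $\|\Pi^\varepsilon-\Pi\|\ge c\min(1,\sqrt n\,\nu^q)$ for $n\ge n_0$. The distance tends to $1$ if $\sqrt n\,\nu^q\to\infty$.*
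- *(c) If $\varepsilon\to0$ and $\sqrt n\,\nu^q\to\varsigma\in(0,\infty)$, then*
$$
\|\Pi^\varepsilon-\Pi\|\to\mathbb E\Big[2\Phi\big(\tfrac\varsigma2\sqrt{\bar I}\,\big)-1\Big],\qquad \bar I=\frac1T\int_0^TI(X_t)\,dt,
$$
*where $\Phi$ is the standard normal distribution function.*

*(ii) Schemes with memory.*

- *(a) Some $Q\in\mathcal M_m$ satisfies $\|\Pi^\varepsilon-Q\|\le C\sqrt n\,\nu^{(p+q)m}$.*
- *(b) Under (N2), for $n\ge n_0$,*
$$
\inf_{Q\in\mathcal M_m}\|\Pi^\varepsilon-Q\|\ge c\min\big(1,\sqrt n\,\nu^{(p+q)m}\big).
$$
*The infimum tends to $1$ if $\sqrt n\,\nu^{(p+q)m}\to\infty$.*

In terms of $\varepsilon$ and $n$, the orders are as follows.

| Regime | Effective equation | Best $m$-step scheme | Critical $n$ for memory $m$ |
|---|---|---|---|
| (A) | $\varepsilon\,n^{3/2}$ | $\varepsilon^{2m}n^{2m+1/2}$ | $\varepsilon^{-4m/(4m+1)}$ |
| (B) | $\varepsilon^{1/2}n$ | $\varepsilon^{3m/2}n^{(3m+1)/2}$ | $\varepsilon^{-3m/(3m+1)}$ |
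| (C) | $\varepsilon^{1/2}n$ | $\varepsilon^{m}n^{m+1/2}$ | $\varepsilon^{-2m/(2m+1)}$ |

Our hypotheses ask for more smoothness than those of García Trillos (2015), and they exclude his case $g\equiv0$.

## 3. Preliminaries

Constants $c,C,\ell$ may change from line to line. They never depend on $\varepsilon$, $n$ or the time index. The Lyapunov inequality

$$
\mathcal L_0V^\ell+\eta\,b_1\cdot\nabla V^\ell\le-c_\ell V^\ell+C_\ell,\qquad \ell\ge1,\quad 0\le\eta\le1, \tag{3}
$$

follows from $(\mathcal H_{\rm erg})$. It shows that (1) does not explode and that all moments of $Y^\varepsilon_t$ are bounded uniformly in $t$ and $\varepsilon$.

### 3.1. A priori estimates

In this subsection we use the variable $\zeta=x/\eta$ and the fast time $t/\varepsilon$. The generator becomes an operator $\mathsf L$ with diffusion matrix $\Sigma\Sigma^*$ and drift $(f_1+\eta f,\ b+\eta b_1)$, evaluated at $(\eta\zeta,y)$. The operator $\mathsf L'=\mathsf L-\frac\lambda2\Delta_\zeta$ still has a diffusion matrix bounded below by $\lambda I$. Let $U_t$ and $U'_t$ be the two semigroups.

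**Lemma 3.1.** *The functions $U_t\varphi$ and $U_t'\varphi$ are bounded in $\mathcal C$, uniformly in $\eta$ and $t$, in each of two cases: $t\ge0$ and $\varphi$ ranges over a bounded subset of $\mathcal C$; or $t\ge1$ and $|\varphi|\le1$.*

*Proof.* By (3), both semigroups send $V^\ell$ to a function bounded by $CV^\ell$. This bounds the functions themselves.

For derivatives up to a given order, work on a parabolic cylinder of radius $cV(y)^{-\ell}$, with $\ell$ large. After a linear change of variables of polynomial size, the equation on this cylinder is uniformly parabolic and its coefficients have bounded derivatives of the required orders. Local Schauder estimates give polynomial bounds. For smooth data they hold up to the initial time. ∎

Lemma 3.1 gives regularity in $x$ at scale $\sqrt\varepsilon$. The expansion needs regularity at a larger scale.

**Proposition 3.2.** *The functions $(\zeta,y)\mapsto U_t\varphi(\sqrt S\,\zeta,y)$, with $|\varphi|\le1$, $1\le S\le\eta^{-1/2}$ and $t\ge S^2$, form a bounded subset of $\mathcal C$.*

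*Proof.* Say that a family of operators is $O(\theta)$ if, after division by $\theta$, it maps each bounded subset of $\mathcal C$ into a bounded subset.

Let $E_t=e^{\lambda t\Delta_\zeta/2}$. The coefficients depend on $\zeta$ only through $\eta\zeta$, so $[E_t,\mathsf L']=O(\eta\sqrt t)$. We have

$$
\partial_t(E_tU'_t)=\mathsf LE_tU_t'+[E_t,\mathsf L']U'_t .
$$

Duhamel's formula and Lemma 3.1 give $U_S=E_SU'_S+O(\eta S^{3/2})$. Since $\eta S^2\le1$, it follows that

$$
\partial_{\zeta_i}U_S=O(S^{-1/2}).
$$

A $j$-fold commutator of $\mathsf L$ with $\zeta$-derivatives is $O(\eta^j)$. Iterating $[\partial_{\zeta_i},U_t]=\int_0^tU_{t-s}[\partial_{\zeta_i},\mathsf L]U_s\,ds$ shows that a $j$-fold commutator of $U_S$ is $O((\eta S)^j)=O(S^{-j})$. Therefore

$$
\partial_{\zeta_i}\partial_\zeta^\alpha U_S=O(S^{-1/2})\,\partial_\zeta^\alpha+\sum_{0\ne\beta\le\alpha}O(S^{-|\beta|})\,\partial_\zeta^{\alpha-\beta}.
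$$

By induction on $k=|\alpha|$, the functions $S^{k/2}\partial_\zeta^\alpha U_t\varphi$ are bounded in $\mathcal C$ for $t\ge1+kS$. This covers $t\ge S^2$ unless $S\le k+1$, and in that case Lemma 3.1 suffices. ∎

### 3.2. Ergodic averages and the Poisson equation

Let $\mathcal D\supset\mathcal C$ be the algebra of smooth functions $s(x,y)$ whose derivatives of every order belong to every $L^\ell(\mu^x)$, $\ell<\infty$, with norms bounded in $x$. Let $\mathcal K^\dagger$ be the adjoint of $\mathcal K$ with respect to $\mu^x$.

**Lemma 3.3.**

*(a) If $|\varphi|\le V^\ell$, then $|e^{t\mathcal L_0}\varphi-\langle\varphi\rangle|\le Ce^{-ct}V^\ell$. The maps $\langle\cdot\rangle$ and $\mathcal K$ preserve $\mathcal C$.*

*(b) The law $\mu^x$ has a smooth positive density $\rho(x,y)$ with $\nabla_{x,y}\log\rho\in\mathcal D$. The map $\mathcal K^\dagger$ preserves $\mathcal D$, and $\langle\cdot\rangle$ sends $\mathcal D$ into $C_b^\infty$.*

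Part (a) is a smooth version of results of Pardoux and Veretennikov (2003). Both parts are proved in Appendix A.

### 3.3. Formal expansion

Let $\mathfrak S_j$ be the set of operators on $\mathcal C$ of the form

$$
\varphi\mapsto\sum_{|\beta|\le j}\partial_x^\beta\langle s_\beta\varphi\rangle,\qquad s_\beta\in\mathcal D .
$$

By Lemma 3.3(b) and integration by parts, $\mathfrak S_j$ is stable under composition on the right with $\mathcal K$, $\langle\cdot\rangle$, $\partial_y$, and multiplication by elements of $\mathcal C$. It is also stable under multiplication on the left by elements of $C_b^\infty$. Composition with $\partial_x$, on either side, maps it into $\mathfrak S_{j+1}$.

Set $\mathcal R_0v=v$ and $\mathcal S_0=\langle\cdot\rangle$, and let $\mathcal R_j$ and $\mathcal S_j$ vanish for $j<0$. For $j\ge1$ define

$$
\begin{aligned}
\mathcal G_{j-2}&=\mathcal S_0(\mathcal L_1\mathcal R_{j-1}+\mathcal L_2\mathcal R_{j-2}),\\
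\mathcal R_j&=\mathcal K\Big(\mathcal L_1\mathcal R_{j-1}+\mathcal L_2\mathcal R_{j-2}-\sum_{i=1}^{j-2}\mathcal R_i\mathcal G_{j-2-i}\Big),\\
\mathcal S_j&=\Big(\mathcal S_{j-1}\mathcal L_1+\mathcal S_{j-2}\mathcal L_2-\sum_{i=0}^{j-2}\mathcal G_i\mathcal S_{j-2-i}\Big)\mathcal K-\sum_{i=1}^j\mathcal S_{j-i}\mathcal R_i\mathcal S_0 .
\end{aligned}
$$

The operators $\mathcal G_j$ and $\mathcal R_j$ act on functions of $x$. The centering of $f_1$ gives $\mathcal G_{-1}=0$.

By induction, $\mathcal G_j$ is a differential operator of order at most $j+2$ with $C_b^\infty$ coefficients, and

$$
\mathcal R_jv=\sum_{|\alpha|\le j}r_{j\alpha}\,\partial^\alpha v,\qquad
\mathcal S_j\varphi=\sum_{|\beta|\le j}\partial^\beta\langle s_{j\beta}\varphi\rangle,\qquad r_{j\alpha}\in\mathcal C,\quad s_{j\beta}\in\mathcal D .
$$

**Lemma 3.4.** *The formal series $\mathcal R=\sum\eta^j\mathcal R_j$, $\mathcal S=\sum\eta^j\mathcal S_j$ and $\mathcal G=\sum\eta^j\mathcal G_j$ satisfy*

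$$
\mathcal L^\varepsilon\mathcal R=\mathcal R\mathcal G,\qquad\mathcal S\mathcal R=1,\qquad\mathcal S\mathcal L^\varepsilon=\mathcal G\mathcal S .
$$

*Proof.* For the first identity, apply $\mathcal L_0$ to the definition of $\mathcal R_j$. For the second, apply the definition of $\mathcal S_j$ to a function of $x$, which $\mathcal K$ annihilates.

If $\varphi$ is centered, then $\mathcal K\mathcal L_0\varphi=-\varphi$. Applying the definition of $\mathcal S_j$ to $\mathcal L_0\varphi$ thus proves the third identity on centered functions. On the range of $\mathcal R$, it follows from the first two. Since $\varphi-\mathcal R\langle\varphi\rangle$ is centered at every order, it holds for all $\varphi$. ∎

In each regime, the recursions show that $\mathcal R_j=0$ for $0<j<p$, and that $\mathcal S_j=0$ and $\mathcal G_j=0$ for $0<j<q$. They also give

$$
\mathcal R_p=\mathcal K\mathcal L_p,\qquad\mathcal S_q=\mathcal S_0\mathcal L_q\mathcal K,
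$$

and the part of $\mathcal G_q$ of order $q+2$ is $\sum\kappa_\alpha\partial^\alpha$.

Write $r_\alpha=r_{p\alpha}$ for $|\alpha|=p$ and $s_\beta=s_{q\beta}$ for $|\beta|=q$. Comparing terms of highest order in $\partial_x$, we obtain

$$
\langle r_\alpha\rangle=\langle s_\beta\rangle=0,\qquad\langle s_\beta r_\alpha\rangle=M_{\beta\alpha}. \tag{4}
$$

### 3.4. The corrected effective semigroup

Let $P_t$ be the semigroup of (2) and $\mathsf p_t(x,x')$ its density. We shall use the classical bound

$$
\mathsf p_t(x,x')\le Ct^{-d_x/2}e^{-c|x'-x|^2/t},\qquad 0<t\le T. \tag{5}
$$

Let $\bar{\mathsf p}_t(x,\cdot)$ be the $N(x,tH(x))$ density. Define

$$
\mathcal P^{(0)}_t=P_t,\qquad\mathcal P_t^{(j)}=\sum_{i=1}^j\int_0^tP_{t-s}\,\mathcal G_i\,\mathcal P_s^{(j-i)}\,ds .
$$

On $C_b^\infty$, the Dyson series $\mathcal P_t=\sum\eta^j\mathcal P^{(j)}_t$ satisfies $\partial_t\mathcal P_t=\mathcal G\mathcal P_t=\mathcal P_t\mathcal G$ at every order.

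**Lemma 3.5.** *For $0<t\le T$ and $v\in C_b^\infty$,*

$$
\partial^\alpha\mathcal P_t^{(j)}\partial^\beta v(x)=t^{-(j+|\alpha|+|\beta|)/2}\int w_t^{j\alpha\beta}(x,x')\,v(x')\,\mathsf p_t(x,x')\,dx' .
$$

*With $z=(x'-x)/\sqrt t$, the weights have the following properties for every $\ell<\infty$, uniformly in $x$ and $t$.*

*(a) They are bounded in $L^\ell(\mathsf p_t(x,\cdot))$.*

*(b) In that space, $w_t^{0\alpha\beta}-\mathsf H_{\alpha+\beta}(x,z)$ and $w_t^{q00}-\mathsf H_\kappa(x,z)$ have norm at most $C\sqrt t$.*

*(c) There are polynomials $\bar w^{j\alpha\beta}$ in $(z,\sqrt t)$, whose coefficients are bounded functions of $x$, such that $\int|w_t^{j\alpha\beta}\mathsf p_t-\bar w^{j\alpha\beta}\bar{\mathsf p}_t|\,dx'\le Ct^\ell$. At $t=0$, $\bar w^{000}=1$.*

*Proof.* We follow the method of Watanabe (1987). Rescale time by $t$ and space around $x$ by $\tau=\sqrt t$. The diffusion becomes

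$$
d\mathsf X_u=\tau F(x+\tau\mathsf X_u)\,du+G(x+\tau\mathsf X_u)\,dB_u,\qquad\mathsf X_0=0 .
$$

The operator $\tau^{i+2}\mathcal G_i$ becomes a differential operator with uniformly $C_b^\infty$ coefficients. It is smooth in $\tau$, and at $\tau=0$ it equals the part of $\mathcal G_i$ of order $i+2$, frozen at $x$.

Differentiate the stochastic flow in each factor of the Dyson series and use the Markov property. Up to the stated power of $t$, and with $v$ rescaled, the left-hand side becomes a finite sum of terms $\mathbb E[\Xi_{\alpha'}\partial^{\alpha'}v(\mathsf X_1)]$. Each $\Xi_{\alpha'}$ is an iterated time integral of a polynomial in derivatives of the coefficients and of the flow.

These variables, $\mathsf X_1$, and all their $\tau$-derivatives are bounded in every Malliavin–Sobolev space. By ellipticity, the inverse Malliavin matrix of $\mathsf X_1$ has bounded moments of all orders. Integration by parts (Nualart (2006), Section 2.1) therefore turns the sum into $\mathbb E[\Xi\,v(\mathsf X_1)]$, where $\Xi$ satisfies the same bounds. Taking $w=\mathbb E[\Xi\mid\mathsf X_1]$ proves (a).

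At $\tau=0$, the flow is a translation, $\mathsf X_1=G(x)B_1$, and the $\Xi_{\alpha'}$ are deterministic. In the two cases of (b), $\Xi$ is then exactly the stated Hermite polynomial $\mathsf H$ of $\mathsf X_1$. Hence $\Xi-\mathsf H(\mathsf X_1)$ is $O(\tau)$ in every $L^\ell$. Conditioning on $\mathsf X_1$ gives (b).

After further integrations by parts, each $\tau$-derivative of $\mathbb E[\Xi\,v(\mathsf X_1)]$ has the same form, and so is bounded by $C\|v\|_\infty$. At $\tau=0$ its weight lies in a finite sum of Wiener chaoses. The conditional expectation of that weight given $B_1$ is thus a polynomial. Taylor's formula in $\tau$ gives (c). ∎

## 4. Convergence results

We may assume that $\varepsilon$ is small. Otherwise the upper bounds are trivial, and the lower bounds are vacuous for large $n_0$. Note that

$$
\varepsilon/T\le\nu^2\le\varepsilon^\gamma/T. \tag{6}
$$

### 4.1. Factorization of the transition kernel

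For an integer $J$, put

$$
\Theta^0=\sum_{i,j,l\le J}\ \sum_{|\alpha|\le i,\,|\beta|\le l}\nu^{i+j+l}\,\delta^{(i-|\alpha|+l-|\beta|)/2}\;r_{i\alpha}(x,y)\,w_\delta^{j\alpha\beta}(x,x')\,s_{l\beta}(x',y'). \tag{7}
$$

**Proposition 4.1.** *For every $N$ and every sufficiently large $J$, there are $C$ and $\ell$ with the following property. For all $\delta\in[T\varepsilon^{1-\gamma},T]$, the law at time $\delta$ of the solution of (1) started at $(x,y)$ is within $C\varepsilon^NV(y)^\ell$, in total variation, of*

$$
\Theta^0\;\mathsf p_\delta(x,x')\,dx'\,\mu^{x'}(dy').
$$

*Proof.* In this proof, $\mathcal R$, $\mathcal S$ and $\mathcal P_t$ denote the series truncated at order $J$. The displayed measure is then the kernel of $\mathcal R\mathcal P_\delta\mathcal S$. It suffices to test it against $\varphi\in C_c^\infty$ with $|\varphi|\le1$. Let $u_t=e^{t\mathcal L^\varepsilon}\varphi$.

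*Step 1: orders of magnitude.* Put $S=\varepsilon^{-\gamma/4}$ and $\vartheta=S^{-1/2}$. Write $u=\mathcal O(\theta)$ if the functions $\theta^{-1}u(\sqrt{\varepsilon S}\,x,y)$ are bounded in $\mathcal C$. Since $\varepsilon S^2\le\delta/4$, Proposition 3.2 gives $u_t=\mathcal O(1)$ for $t\ge\delta/4$.

On such functions, $\eta\partial_x$ gains a factor $\vartheta$. Hence each of

$$
\eta^j\mathcal L_j,\qquad\eta^j\mathcal R_j,\qquad\eta^j\mathcal S_j,\qquad\eta^j\mathcal G_{j-2}
$$

maps $\mathcal O(\theta)$ to $\mathcal O(\vartheta^j\theta)$.

The same holds for $\eta^j\mathcal P_t^{(j)}$, uniformly in $t\le T$. For $t\ge\varepsilon S$ this follows from Lemma 3.5(a). For $t\le\varepsilon S$, use that $P_t$ is bounded on each $C_b^k$. A term of the Dyson series with $l$ time integrals contains at most $j+2l$ derivatives, and the integrals contribute $t^l\le(\varepsilon S)^l$.

The identities of Lemma 3.4, written for $\varepsilon\mathcal L^\varepsilon$, therefore hold for the truncated series up to $\mathcal O(\vartheta^{J+1})$ on functions that are $\mathcal O(1)$.

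*Step 2: the solution approaches the range of $\mathcal R$.* Let $u^\perp_t=u_t-\mathcal R\mathcal Su_t$. For $t\ge\delta/4$, Step 1 gives

$$
u^\perp=\mathcal O(1),\qquad\varepsilon\partial_tu^\perp=\varepsilon\mathcal L^\varepsilon u^\perp+\mathcal O(\vartheta^{J+1}),\qquad\mathcal Su^\perp=\mathcal O(\vartheta^{J+1}).
$$

Suppose that $u^\perp_t=\mathcal O(\vartheta^a)$ for $t\ge t_0\ge\delta/4$, with $a\le J$. Then

$$
\varepsilon\partial_tu^\perp=\mathcal L_0u^\perp+\mathcal O(\vartheta^{a+1}),\qquad\langle u^\perp\rangle=\mathcal O(\vartheta^{a+1}).
$$

Apply Duhamel's formula for $\mathcal L_0$ to the centered part of $u^\perp$, and use Lemma 3.3(a). For $t\ge t_0+\varepsilon S$ we obtain

$$
|u_t^\perp|\le C(e^{-cS}+\vartheta^{a+1})V^\ell\le C\vartheta^{a+1}V^\ell .
$$

The interpolation inequality $\|u\|_{C^k}^2\le C\|u\|_{C^0}\|u\|_{C^{2k}}$, on unit balls in the rescaled variables, now gives $u^\perp_t=\mathcal O(\vartheta^{a+1/2})$.

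Repeat this argument $2J$ times. Since $2J\varepsilon S\le\delta/4$, we conclude that $u^\perp_{\delta/2}=\mathcal O(\vartheta^J)$.

*Step 3: the second half of the interval.* Let $v=\mathcal Su_{\delta/2}=\mathcal O(1)$. By Step 1,

$$
(\varepsilon\partial_t-\varepsilon\mathcal L^\varepsilon)\,\mathcal R\mathcal P_tv=\mathcal O(\vartheta^{J+1}).
$$

Duhamel's formula, (3) and Step 2 give

$$
|u_\delta-\mathcal R\mathcal P_{\delta/2}\mathcal Su_{\delta/2}|\le C\varepsilon^{-1}\vartheta^JV^\ell .
$$

*Step 4: the first half.* Let $0\le t\le\delta/2$. In $\varepsilon\frac d{dt}\mathcal P_{\delta-t}\mathcal Su_t$, all terms of degree at most $J$ in $\eta$ cancel by Lemma 3.4. What remains is a finite sum of terms

$$
\eta^{i+j}\,\mathcal P^{(i)}_{\delta-t}\,\partial^\beta\langle s\,u_t\rangle,\qquad i+j>J,\quad|\beta|\le j,\quad s\in\mathcal D .
$$

Here $|\langle s\,u_t\rangle|\le C$, because $|u_t|\le1$. Lemma 3.5(a) yields

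$$
\Big|\frac d{dt}\mathcal R\mathcal P_{\delta-t}\mathcal Su_t\Big|\le C\varepsilon^{-1}\nu^{J+1}V^\ell .
$$

Integrating and adding Step 3, we find

$$
|u_\delta-\mathcal R\mathcal P_\delta\mathcal S\varphi|\le C\varepsilon^{-1}(\vartheta^J+\nu^J)V^\ell .
$$

For large $J$ this is at most $C\varepsilon^NV^\ell$. ∎

### 4.2. An approximating Markov chain

Fix $N=8m+2$, and set

$$
\omega=\nu+\sqrt\delta,\qquad e_m=\nu^{(p+q)m}.
$$

A function of $(x,x')$ is called $O_*(\theta)$ if its norm in every $L^\ell(\mathsf p_\delta(x,\cdot))$ is at most $C_\ell\theta$, uniformly in $x$. For a function that also depends on $y$ or $y'$, we apply this definition to its $L^2$ norm in those variables, taken with respect to $\mu^x$ and $\mu^{x'}$.

**Lemma 4.2.** *There is a Markov kernel $\Theta\,\mathsf p_\delta(x,x')\,dx'\mu^{x'}(dy')$, with $\frac12\le\Theta\le\frac32$, of the form*

$$
\Theta=1+\nu^p\,\mathsf a(y)+\nu^q\,\mathsf b(y')+\nu^{p+q}\,\mathsf c(y,y'),
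$$

*where the dependence on $(x,x')$ is not displayed. With the Hermite polynomials evaluated at $(x,(x'-x)/\sqrt\delta)$,*

$$
\begin{aligned}
\mathsf a&=\sum_{|\alpha|=p}r_\alpha(x,y)\,\mathsf H_\alpha+O_*(\omega),\\
\mathsf b&=\mathsf H_\kappa+\sum_{|\beta|=q}\mathsf H_\beta\,s_\beta(x',y')+O_*(\omega),\\
\mathsf c&=\sum_{|\alpha|=p,\,|\beta|=q}r_\alpha(x,y)\,\mathsf H_{\alpha+\beta}\,s_\beta(x',y')+O_*(\omega).
\end{aligned}\tag{8}
$$

*Moreover $\mathsf a(y_0)$ and $\mathsf c(y_0,\cdot)$ are $O_*(1)$. If $(\hat X_k,\hat Y_k)$ is the chain with this kernel started at $(x_0,y_0)$, then the law $\hat\Pi$ of $(\hat X_k)_{1\le k\le n}$ satisfies*

$$
\|\Pi^\varepsilon-\hat\Pi\|\le Cn\varepsilon^N=o(e_m). \tag{9}
$$

*Proof.* Apply Proposition 4.1 with $N+1$. Increase $\ell$ so that $|r_{i\alpha}|\le CV^\ell$ for $i\le J$, and let $\mathcal Y=\{V^\ell\le\nu^{-1/4}\}$.

We modify (7) in three ways. We replace $y$ by $0$ when $y\notin\mathcal Y$. We clip each $w$ and each $s$ to $[-\nu^{-1/4},\nu^{-1/4}]$. Finally, we add a function of $(x,y)$ that makes the total mass equal to one.

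All moments of the $w$ and $s$ are bounded. By (6), clipping therefore changes the kernel by less than any power of $\varepsilon$, and the mass correction is $O(\varepsilon^N)$. Every term other than the leading $1$ is now $O(\nu^{1/4})$, which gives the bounds on $\Theta$.

For $y\in\mathcal Y$, the new kernel is within $C\varepsilon^N$ of the true one. The moment bounds on $Y^\varepsilon$ give $\mathbb P(Y^\varepsilon_{k\delta}\notin\mathcal Y)\le C\varepsilon^N$. Coupling the two chains step by step proves (9).

Collect in $\mathsf b$ the terms with $i=0$ and $(j,l)\ne(0,0)$. Collect in $\mathsf a$ those with $i>0$ and $l=0$, together with the mass correction. Collect in $\mathsf c$ those with $i,l>0$. In a nonvanishing term, a nonzero $i$ is at least $p$, and a nonzero $j$ or $l$ is at least $q$.

In each group, every term that is not displayed in (8) carries an extra factor $\nu$ or $\sqrt\delta$. Lemma 3.5(b) identifies the displayed terms. The truncations contribute $O_*(\nu)$, again by the moment bounds. The bounds at $y_0$ follow from $|r_{i\alpha}(x,y_0)|\le C$. ∎

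By (9), it suffices to prove Theorem 2.1 with $\hat\Pi$ in place of $\Pi^\varepsilon$.

### 4.3. Loss of memory and upper bounds

An index $k$ on $\Theta,\mathsf a,\mathsf b,\mathsf c$ means evaluation at $(\hat X_{k-1},\hat X_k)$. Put $z_k=(\hat X_k-\hat X_{k-1})/\sqrt\delta$.

For a probability measure $\pi$ in the variable $y$, define

$$
Z_k(\pi)=\iint\Theta_k\,\pi(dy)\,\mu^{\hat X_k}(dy'),\qquad
\Gamma_k\pi(y')=\frac1{Z_k(\pi)}\int\Theta_k(y,y')\,\pi(dy).
$$

We identify $\Gamma_k\pi$ with the probability measure having this density with respect to $\mu^{\hat X_k}$. The density is at most $3$, and $Z_k(\pi)\in[\frac12,\frac32]$.

Let $\pi_0$ be the point mass at $y_0$, and let $\pi_k=\Gamma_k\pi_{k-1}$. By Bayes' formula, $\pi_k$ is the law of $\hat Y_k$ given $\hat X_1,\dots,\hat X_k$. The conditional density of $\hat X_k$ given the earlier slow values is

$$
Z_k\,\mathsf p_\delta(\hat X_{k-1},\cdot),\qquad Z_k:=Z_k(\pi_{k-1}).
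$$

**The $m$-step scheme.** For $k>m$, put $j=k-m$ and restart the recursion from equilibrium at time $j$:

$$
\pi'_j=\mu^{\hat X_j},\qquad\pi'_i=\Gamma_i\pi'_{i-1}\quad(j<i<k),\qquad Z_k'=Z_k(\pi'_{k-1}). \tag{10}
$$

For $k\le m$, put $Z'_k=Z_k$. Then $Z_k'\mathsf p_\delta$ is a probability density in the $k$th variable, and it depends on at most $m$ earlier ones. These densities define a scheme $Q^m\in\mathcal M_m$.

For functions of the whole sequence, $O_*(\theta)$ will mean that every $L^\ell$ norm is at most $C_\ell\theta$, under both $\Pi$ and $\hat\Pi$. Since $Z_k\le\frac32$, a one-step quantity that is $O_*(\theta)$ in the earlier sense is also $O_*(\theta)$ in this sense. Products are controlled by Hölder's inequality.

Let $\mathsf H_{[p]}$ be the column vector $(\mathsf H_\alpha)_{|\alpha|=p}$, and define $\mathsf H_{[q]}$ in the same way.

**Proposition 4.3.** *We have $Z_1=1+O_*(\nu^q)$ and*

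$$
Z_k=1+\nu^q\big(\mathsf H_\kappa(\hat X_{k-1},z_k)+O_*(\omega)\big),\qquad k\ge2. \tag{11}
$$

*For $k>m$ and $j=k-m$,*

$$
Z_k-Z'_k=e_m\big(\mathbf v_k\,\mathsf H_{[p]}(z_k)+O_*(\omega)\big), \tag{12}
$$

*where*

$$
\mathbf v_k=\mathsf H_{[q]}(z_j)^*\,\mathbf B_k,\qquad\mathbf B_k=M\,\mathsf T(z_{j+1})\,M\cdots\mathsf T(z_{k-1})\,M .
$$

*All coefficients in (12) are evaluated at $\hat X_j$, and $\mathbf B_k=M$ when $m=1$.*

*Proof.* Let a bar denote the average in $y'$, and a tilde the centered part. Dropping the index $k$, we have

$$
Z(\pi)=1+\nu^p\pi(\mathsf a)+\nu^q\bar{\mathsf b}+\nu^{p+q}\pi(\bar{\mathsf c}),\qquad
\Gamma\pi=1+\frac{\nu^q\tilde{\mathsf b}+\nu^{p+q}\pi(\tilde{\mathsf c})}{Z(\pi)}. \tag{13}
$$

Recall that $q\le p$. If $\pi=\pi_0$, or if $\pi$ has density at most $3$, it follows that

$$
Z(\pi)=1+O_*(\nu^q),\qquad\Gamma\pi=1+\nu^q\big(\tilde{\mathsf b}+O_*(\nu)\big). \tag{14}
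$$

For $k\ge2$, equations (4), (8) and (14) give $\pi_{k-1}(\mathsf a_k)=O_*(\omega)$ and $\bar{\mathsf b}_k=\mathsf H_\kappa+O_*(\omega)$. This proves (11).

Now let $\pi$ and $\pi'$ have densities at most $3$, and put $D=\pi-\pi'$. Subtracting the formulas (13) gives

$$
\begin{aligned}
Z(\pi)-Z(\pi')&=\nu^p\big(D(\mathsf a)+O_*(\nu)\|D\|_{L^2}\big),\\
\Gamma\pi-\Gamma\pi'&=\nu^{p+q}\big(D(\tilde{\mathsf c}-\mathsf a\,\tilde{\mathsf b})+O_*(\nu)\|D\|_{L^2}\big).
\end{aligned}\tag{15}
$$

The term $\mathsf a\,\tilde{\mathsf b}$ comes from the change in the denominator. By (4) and (8),

$$
\tilde{\mathsf c}-\mathsf a\,\tilde{\mathsf b}=\sum_{\alpha,\beta}r_\alpha\,\mathsf T_{\alpha\beta}\,s_\beta+O_*(\omega).
$$

Put $D_i=\pi_i-\pi_i'$. By (14),

$$
D_j=\nu^q\Big(\sum_\beta\mathsf H_\beta(z_j)\,s_\beta+O_*(\omega)\Big).
$$

Suppose that $D_{i-1}=\theta\big(\sum_\beta v_\beta s_\beta+O_*(\omega)\big)$ for a row vector $v=O_*(1)$. By (4) and (15), $D_i$ has the same form, with $\theta$ replaced by $\theta\nu^{p+q}$ and $v$ replaced by $vM\mathsf T(z_i)$.

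Apply this $m-1$ times, and then apply the first line of (15). Moving the base points of $M$, $\mathsf T$ and the Hermite polynomials to $\hat X_j$ costs $O_*(\sqrt\delta)$. This proves (12). ∎

*Proof of Theorem 2.1(i)(a) and (ii)(a).* Use the chain rule for relative entropy, and bound each conditional relative entropy by the $\chi^2$ divergence. Since $Z_k,Z_k'\ge\frac12$, equation (12) gives

$$
\mathrm{KL}(\hat\Pi\,|\,Q^m)\le4\sum_k\mathbb E_{\hat\Pi}(Z_k-Z_k')^2\le Cn\,e_m^2 .
$$

Replacing $Z'_k$ by $1$ and using (14) gives $\mathrm{KL}(\hat\Pi\,|\,\Pi)\le Cn\nu^{2q}$. Pinsker's inequality and (9) conclude the proof. ∎

### 4.4. Lower bounds

The next lemma adds up one-step discrepancies without any assumption on the competing law. It is proved in Appendix B.

**Lemma 4.4.** *Let $P$ and $Q$ be laws of sequences of length $n$, given by transition kernels $P_k$ and $Q_k$. Let $d_k=\|P_k-Q_k\|$, a function of the first $k-1$ terms. Suppose that*

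$$
P\Big(\sum_kd_k\ge A\sqrt n\Big)\ge1-\theta .
$$

*Then $\|P-Q\|\ge1-\theta-8A^{-2}$. If $\theta\le\frac14$, then also $\|P-Q\|\ge c_0\min(1,A)$, for a universal constant $c_0>0$.*

*Proof of Theorem 2.1(ii)(b).* Let $Q\in\mathcal M_m$, and define $d_k$ with $P=\hat\Pi$. All estimates below are uniform in $Q$. Note that $\omega\to0$ as $n\to\infty$, by (6) and the constraint $n\le\varepsilon^{\gamma-1}$. Fix $\theta>0$.

*Step 1: localization.* Choose a closed ball $\mathcal U$ around $x_0$ on which (N2) holds. Proposition 4.1, used at time $j\delta$, shows that the laws of $X^\varepsilon_{j\delta}$ and $X_{j\delta}$ are within $C\nu$ of each other. Together with (9), this gives $t_\theta\in(0,T]$ such that, for large $n$,

$$
\hat\Pi(\hat X_j\notin\mathcal U)\le\theta\qquad\text{whenever }j\delta\le t_\theta. \tag{16}
$$

Consider $m+2\le k\le t_\theta/\delta$, and put $j=k-m$.

*Step 2: a one-step test.* For each $x$, choose a row vector $\chi_x(z)$ of functions with $\int\mathsf H_{[p]}\,\chi_x\,\phi_x\,dz=\mathrm{Id}$. We take $(1-|z|)^+\mathsf H_{[p]}^*$ multiplied by the inverse of the corresponding Gram matrix. These functions are compactly supported, bounded and Lipschitz, uniformly in $x$.

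Integrate $\chi_{\hat X_j}(z_k)$ against the $k$th transition kernels of $\hat\Pi$, $Q^m$ and $Q$. By (12), the first two integrals differ by $e_m(\mathbf v_k+O_*(\omega))$. Here we use that, under $\mathsf p_\delta$, the normalized increment is within $C\sqrt\delta$ of a Gaussian variable in $L^2$. The last two integrals are functions of $\hat X_j,\dots,\hat X_{k-1}$ only. Hence, for some measurable function $\mathbf g_k$,

$$
Cd_k/e_m\ge\big|\mathbf v_k-\mathbf g_k(\hat X_j,\dots,\hat X_{k-1})\big|-O_*(\omega), \tag{17}
$$

where the remainder does not depend on $Q$.

*Step 3: the scheme cannot predict $\mathbf v_k$.* Condition on the sequence up to time $j-2$, and put $\bar z=z_{j-1}+z_j$. By (5), the conditional density of $(\bar z,z_j,\dots,z_{k-1})$ is at most

$$
C\exp\Big(-c|\bar z|^2-c\sum_{i=j}^{k-1}|z_i|^2\Big).
$$

In these coordinates, $\hat X_j,\dots,\hat X_{k-1}$ do not depend on $z_j$. Neither do $\mathbf g_k$ and $\mathbf B_k$.

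The leading part of $\mathsf H_\beta(z)$ is $(H^{-1}z)^\beta$. So there is a direction such that, on every line in that direction in the variable $z_j$, some component of $\mathbf v_k$ is a polynomial of degree $q$ with leading coefficient of size at least $c|\mathbf B_k|$. On each such line, the set $\{|\mathbf v_k-\mathbf g_k|\le\iota\}$ has length at most $C(\iota/|\mathbf B_k|)^{1/q}$. Therefore

$$
\hat\Pi\big(\hat X_j\in\mathcal U,\ |\mathbf v_k-\mathbf g_k|\le\iota\big)\le C\iota^{1/(2q)}+\hat\Pi\big(\hat X_j\in\mathcal U,\ |\mathbf B_k|\le\sqrt\iota\big). \tag{18}
$$

For each base point in $\mathcal U$, the matrix $\mathbf B_k$ is a nonzero polynomial in $(z_{j+1},\dots,z_{k-1})$. Indeed, when all these variables equal the point $z$ of (N2), it is $(M\mathsf T(z))^{m-1}M\ne0$. Its zero set is thus Lebesgue null. By continuity in the base point, compactness of $\mathcal U$ and the density bound, the right-hand side of (18) tends to $0$ with $\iota$, uniformly in $k$, $n$ and $\varepsilon$.

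*Step 4: conclusion.* By (16)–(18), there is $c_\theta>0$ such that, for large $n$,

$$
\hat\Pi(d_k<c_\theta e_m)\le3\theta,\qquad m+2\le k\le t_\theta/\delta .
$$

By Markov's inequality, with probability at least $1-6\theta$, at least half of these indices satisfy $d_k\ge c_\theta e_m$. On that event, $\sum_kd_k\ge c'_\theta\,n\,e_m$.

Lemma 4.4 now applies with $A=c'_\theta\sqrt n\,e_m$. Taking $\theta=1/24$ and using (9) gives the quantitative bound. If $\sqrt n\,e_m\to\infty$, the lower limit of the infimum is at least $1-6\theta$ for every $\theta>0$. ∎

*Proof of Theorem 2.1(i)(b).* Take $Q=\Pi$. By (11), for $k\ge2$,

$$
d_k=\tfrac12\nu^q\Big(\int|\mathsf H_\kappa(\hat X_{k-1},z)|\,\phi_{\hat X_{k-1}}(z)\,dz+O_*(\omega)\Big).
$$

Under (N1), the integral is bounded below when $\hat X_{k-1}$ lies in a small ball around $x_0$. Steps 1 and 4 above apply with $\nu^q$ in place of $e_m$. ∎

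### 4.5. Limit distribution

*Proof of Theorem 2.1(i)(c).* Evaluate the likelihood ratio $L_n=d\hat\Pi/d\Pi=\prod_kZ_k$ along the solution of (2). Let $\Delta_kB=B_{k\delta}-B_{(k-1)\delta}$, and put

$$
\xi_k=\nu^q\,\mathsf H_\kappa\Big(X_{(k-1)\delta},\ G(X_{(k-1)\delta})\,\Delta_kB/\sqrt\delta\Big).
$$

Both $Z_k-1$ and $\xi_k$ are martingale differences for the Brownian filtration. By (11), their difference has $L^2$ norm at most $C\nu^q\omega$ for $k\ge2$. The terms with $k=1$ tend to zero.

Since $n\nu^{2q}\to\varsigma^2$ and $n\nu^{3q}\to0$, Taylor's formula gives

$$
\log L_n=\sum_k\xi_k-\frac12\sum_k\xi_k^2+o_{\mathbb P}(1).
$$

The conditional variance of $\xi_k$ is $\nu^{2q}I(X_{(k-1)\delta})$, and $\sum_k\mathbb E\xi_k^4\to0$. Hence $\sum_k\xi_k^2\to\varsigma^2\bar I$ in probability.

Moreover, $\xi_k$ is conditionally orthogonal to $\Delta_kB$, because it is a Hermite polynomial of degree $q+2>1$. In a Brownian filtration, convergence of the cumulative conditional variances, the fourth moment condition and this orthogonality imply stable convergence to a mixed normal law (Jacod and Shiryaev (2003), Theorem IX.7.28). Thus

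$$
\log L_n\Rightarrow\varsigma\sqrt{\bar I}\,\mathcal N-\tfrac12\varsigma^2\bar I,
$$

where $\mathcal N$ is standard normal and independent of $X$.

Finally, $\|\hat\Pi-\Pi\|=\mathbb E(1-L_n)^+$, and $\mathbb E(1-e^{s\mathcal N-s^2/2})^+=2\Phi(s/2)-1$ for $s\ge0$. ∎

## 5. An explicit macro-solver

The scheme $Q^m$ involves the transition density of (2). On fine grids it can be replaced by a Gaussian proposal followed by a polynomial acceptance test.

Unwinding (10) gives $Z_k'\mathsf p_\delta=\mathcal I_{j,k}/\mathcal I_{j,k-1}$, where $j=\max(k-m,0)$ and

$$
\mathcal I_{j,k}=\int\prod_{i=j+1}^k\Theta_i(y_{i-1},y_i)\,\mathsf p_\delta(x_{i-1},x_i)\ \prod_{i=j}^k\mu^{x_i}(dy_i).
$$

When $j=0$, the variable $y_0$ is held at its initial value instead of being integrated.

In this formula, replace $\Theta$ by the unclipped sum (7). Then replace each $w\,\mathsf p_\delta$ by the approximation $\bar w\,\bar{\mathsf p}_\delta$ of Lemma 3.5(c), taken with $\ell\ge2N/\gamma$. The integrals in $y$ reduce to the averages $\langle s_{l\beta}r_{i\alpha}\rangle(x_j),\dots,\langle s_{l\beta}r_{i\alpha}\rangle(x_k)$.

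At the last point $x_k$, only the averages $\langle s_{l\beta}\rangle(x_k)$ occur. They belong to $C_b^\infty$, and we replace them by their Taylor polynomials of order $2\ell$ at $x_{k-1}$.

The ratio now takes the form $\mathcal Z_k(z)\,\bar{\mathsf p}_\delta$, where $\mathcal Z_k$ is a polynomial of bounded degree in $z=(x_k-x_{k-1})/\sqrt\delta$. If the denominator vanishes, set $\mathcal Z_k=1$. Let $\mathcal Z_k^\circ$ be $\mathcal Z_k$ clipped to $[\frac14,2]$.

**Algorithm.** For $k=1,\dots,n$:

1. Compute $\mathcal Z_k$ from the last $m$ values.
2. Draw $z\sim N(0,H(x_{k-1}))$ and accept it with probability $\mathcal Z_k^\circ(z)/2$. Repeat until acceptance.
3. Set $x_k=x_{k-1}+\sqrt\delta\,z$.

**Theorem 5.1.** *Assume $(\mathcal H_{\rm reg})$, $(\mathcal H_{\rm erg})$ and $\varepsilon^{-\gamma}\le n\le\varepsilon^{\gamma-1}$. The law $\bar Q^m\in\mathcal M_m$ of the algorithm satisfies*

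$$
\|\Pi^\varepsilon-\bar Q^m\|\le C\sqrt n\,\nu^{(p+q)m}.
$$

*The expected number of Gaussian proposals is at most $8n$.*

*Proof.* Each proposal is accepted with probability at least $1/8$, which proves the last claim.

Call step $k$ *good* if, for every transition in its window:

- $|z|\le\delta^{-1/4}$ and no weight $w$ is clipped;
- $|\bar w\,\bar{\mathsf p}_\delta/\mathsf p_\delta-w|\le\varepsilon^N$ for every weight;
- $|\bar w^{000}-1|\le1/10$.

Since $\delta\le T\varepsilon^\gamma$, Lemma 3.5 and Markov's inequality show that a step is bad with $\hat\Pi$-probability at most $C\varepsilon^N$. Applied to $w^{000}=1$, Lemma 3.5(c) also gives

$$
\bar{\mathsf p}_\delta(x,A)\le2\,\mathsf p_\delta(x,A)+C\varepsilon^N\qquad\text{for all Borel sets }A. \tag{19}
$$

On a good step, divide each factor of $\mathcal I$ by $\mathsf p_\delta$. The replacements change each factor by $O(\varepsilon^N)$ in $L^m$ of the fast variables. The final Taylor expansion changes the integral by $O(\delta^{\ell/2})=O(\varepsilon^N)$. The original factors lie in $[\frac12,\frac32]$, so

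$$
\mathcal Z_k\,\bar{\mathsf p}_\delta/\mathsf p_\delta=Z'_k+O(\varepsilon^N).
$$

We also have $\mathsf p_\delta/\bar{\mathsf p}_\delta\in[0.8,1.2]$ on a good step, and hence $\mathcal Z_k^\circ=\mathcal Z_k$ there.

Let $P=Z_k\mathsf p_\delta$ and $\tilde Q=\mathcal Z_k^\circ\bar{\mathsf p}_\delta$. Since $\log a\le a-1$, the relative entropy of $P$ with respect to the normalization of $\tilde Q$ is at most

$$
\int\big(P\log(P/\tilde Q)-P+\tilde Q\big)\,dx_k .
$$

On good steps the integrand is at most $(P-\tilde Q)^2/\tilde Q$. By (12), this part has expectation at most $Ce_m^2$.

On bad steps, (5) bounds the integrand by $C(1+|z|^2)P+2\bar{\mathsf p}_\delta$. By the Cauchy–Schwarz inequality and (19), this part has expectation at most $C\varepsilon^{N/2}\le Ce_m^2$.

Thus $\mathrm{KL}(\hat\Pi\,|\,\bar Q^m)\le Cn\,e_m^2$. Pinsker's inequality and (9) finish the proof. ∎

**Remark 5.2 (Efficiency).** The algorithm never simulates the fast variable. Each step uses a bounded expected number of arithmetic operations, and the values of finitely many functions of $x$ that are determined by ergodic averages and Poisson equations. These functions do not depend on $\varepsilon$ or $n$. We do not count the cost of computing them, which is a separate problem of the kind treated by García Trillos (2015).

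## 6. Examples

**Proposition 6.1.** *In regime (A), (N1) holds if and only if $h(x_0,\cdot)$ is not constant. If in addition $\mathcal L_0$ is reversible at $x_0$, then (N1) implies (N2). In every regime with $d_x=1$, (N2) is equivalent to $M(x_0)\ne0$.*

*Proof.* In regime (A),

$$
\langle\Lambda_2\mathcal K\Lambda_21\rangle=\tfrac12\big\langle|\sigma^*\nabla_y\mathcal K\Lambda_21|^2\big\rangle .
$$

This vanishes for all $\xi$ exactly when $h(x_0,\cdot)$ is constant.

In the reversible case, $\mathcal K$ is symmetric, so $M=(\langle r_\beta r_\alpha\rangle)$ is a Gram matrix. It is nonzero under (N1). The matrix $\mathsf T(x_0,0)$ is the covariance matrix of the quadratic monomials of an $N(0,H^{-1})$ vector, so it is positive definite. The product $M\mathsf T(x_0,0)$ therefore has positive trace and is not nilpotent.

If $d_x=1$, then $M$ and $\mathsf T$ are scalars, and $\mathsf H_{p+q}\ne\mathsf H_p\mathsf H_q$. ∎

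Under our hypotheses, a one-dimensional frozen fast process is reversible. In particular, all parts of Theorem 2.1 apply to the toy problem in Section 6.2.1 of García Trillos (2015).

The exponents are attained in all three regimes. Take $d_x=d_y=1$, a planar $W$, $b=-y$, $\sigma=(\sqrt2,0)$ and $f=b_1=0$. Then $\mu^x$ is standard normal, $\mathcal Ky=y$ and $\mathcal K(y^2-1)=(y^2-1)/2$. Direct computation gives the following values.

| Regime | $f_1$ | $g$ | $\kappa$ | $M$ |
|---|---|---|---|---|
| (A) | $0$ | $(0,\sqrt{1+y^2})$ | $1/4$ | $1/8$ |
| (B) | $0$ | $(1,\sqrt{2+\sin y})$ | $(2e)^{-1/2}$ | $(2e)^{-1/2}$ |
| (C) | $y^2-1$ | $(0,1)$ | $2$ | $1/2$ |

In the first example $I=3/32$. If $T=1$ and $\varepsilon n^{3/2}\to\varsigma$, the distance to the effective equation converges to $2\Phi(\varsigma\sqrt{3/128})-1$.

## Appendix A: Proof of Lemma 3.3

**(a)** The frozen process satisfies (3) with $\eta=0$. On any fixed ball, its transition density at time one is bounded below uniformly in $x$, by ellipticity and the bounds on the coefficients. Harris' theorem (Hairer and Mattingly (2011)) gives the exponential estimate, with constants independent of $x$.

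Let $\mathcal C_y$ be the set of elements of $\mathcal C$ that do not depend on $x$, and indicate the frozen parameter by a superscript. The exponential estimate and Schauder estimates on balls of radius $cV(y)^{-\ell}$ show that $\mathcal K^x$ preserves bounded subsets of $\mathcal C_y$, uniformly in $x$.

Apply $\mu^{x'}$ and $\mathcal K^{x'}$ to the identity $\varphi=\mu^x(\varphi)-\mathcal L_0^x\mathcal K^x\varphi$. This gives

$$
\begin{aligned}
(\mu^{x'}-\mu^x)(\varphi)&=\mu^{x'}\big((\mathcal L_0^{x'}-\mathcal L_0^x)\mathcal K^x\varphi\big),\\
(\mathcal K^{x'}-\mathcal K^x)\varphi&=\mathcal K^{x'}(\mathcal L_0^{x'}-\mathcal L_0^x)\mathcal K^x\varphi-(\mu^{x'}-\mu^x)(\mathcal K^x\varphi).
\end{aligned}
$$

These identities give continuity in $x$, and then differentiability. By iteration, every $x$-derivative of $\mu^x$ or $\mathcal K^x$ is a finite sum of compositions of $\mu^x$, $\mathcal K^x$ and $x$-derivatives of $\mathcal L_0^x$. This proves (a).

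**(b)** First fix $x$. All bounds will be uniform in it. Let $\mathcal D_x$ be the set of smooth functions of $y$ whose derivatives all lie in every $L^\ell(\mu^x)$.

The density $\rho(x,\cdot)$ is a positive solution of $\mathcal L_0^*\rho=0$. By Harnack's inequality, it varies by a bounded factor on balls of radius $cV(y)^{-\ell}$. Interior estimates then show that every $\partial_y^\beta\rho/\rho$ is polynomially bounded.

By (a), the operator $e^{t\mathcal L_0}-\langle\cdot\rangle$ has norm at most $Ce^{-ct}$ from $L^\infty$ to $L^1(\mu^x)$. By duality, so does its $\mu^x$-adjoint. The adjoint also has norm at most $2$ on every $L^\ell(\mu^x)$. Interpolation gives exponential decay from $L^{2\ell}$ to $L^\ell$, so $\mathcal K^\dagger$ is bounded between these spaces.

For $s\in\mathcal D_x$, the function $s'=\mathcal K^\dagger s$ solves

$$
-\rho^{-1}\mathcal L_0^*(\rho s')=s-\langle s\rangle .
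$$

This is an elliptic equation whose coefficients and their derivatives are polynomially bounded. Apply interior $W^{k,\ell}$ estimates on the small balls above, multiply by $\rho$, and sum over a covering with bounded overlap. Hölder's inequality absorbs the polynomial factors and gives $s'\in\mathcal D_x$.

We have proved the following statement. If $\psi\in\rho\,\mathcal D_x$ has integral zero, then the problem

$$
-\mathcal L_0^*u=\psi,\qquad\int u\,dy=0 \tag{20}
$$

has a solution in $\rho\,\mathcal D_x$, with uniform bounds. It is the only solution among linear functionals on $\mathcal C_y$, because (20) forces $u(\varphi)=\int\psi\,\mathcal K\varphi\,dy$.

By (a), $\rho(x,\cdot)$ is smooth in $x$ as such a functional. Differentiating $\mathcal L_0^*\rho=0$ shows that $\partial_x^\alpha\rho$ solves (20), with a right-hand side built from lower $x$-derivatives. By induction, $\partial_x^\alpha\rho\in\rho\,\mathcal D_x$ uniformly in $x$. Hence $\rho$ is jointly smooth and $\nabla\log\rho\in\mathcal D$.

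The identity $\partial_x\langle s\rangle=\langle\partial_xs+s\,\partial_x\log\rho\rangle$ now shows that $\langle s\rangle\in C_b^\infty$ for $s\in\mathcal D$.

Finally, for $s\in\mathcal D$, the function $u=\rho\,\mathcal K^\dagger s$ acts on $\varphi\in\mathcal C_y$ as $\langle s\,\mathcal K\varphi\rangle$, so it too is smooth in $x$ as a functional. The same induction, applied to $-\mathcal L_0^*u=\rho\,(s-\langle s\rangle)$, gives $\mathcal K^\dagger s\in\mathcal D$. ∎

## Appendix B: Proof of Lemma 4.4

Choose sets $A_k$, depending measurably on the past, with $P_k(A_k)-Q_k(A_k)=d_k$. Given the sequence, draw independent signs $\xi_k\in\{-1,1\}$ with means $\mathbf 1_{A_k}(x_k)-Q_k(A_k)$. We use the same rule under $P$ and $Q$, so the total variation distance is unchanged.

Conditionally on the earlier terms and signs, $\xi_k$ has mean $0$ under $Q$ and mean $d_k$ under $P$. In particular, $S_k=\xi_1+\dots+\xi_k$ is a simple random walk under $Q$.

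By Chebyshev's inequality, the event $\{S_n\ge A\sqrt n/2\}$ has $Q$-probability at most $4A^{-2}$. Applied to the $P$-martingale $S_k-\sum_{i\le k}d_i$, the same inequality shows that its $P$-probability is at least $1-\theta-4A^{-2}$. This proves the first bound.

For the second bound, we may assume $\|P-Q\|\le\frac14$. Let $S'$ be an auxiliary simple random walk, and put

$$
\psi_k(s)=\mathbb E\tanh\big((s+S'_{n-k})/\sqrt n\big).
$$

Since $\psi_{k-1}(s)=\frac12(\psi_k(s+1)+\psi_k(s-1))$, telescoping gives

$$
\mathbb E_P\psi_n(S_n)-\mathbb E_Q\psi_n(S_n)=\frac12\sum_k\mathbb E_P\Big[d_k\big(\psi_k(S_{k-1}+1)-\psi_k(S_{k-1}-1)\big)\Big].
$$

Each difference on the right is nonnegative, and it is at least $c/\sqrt n$ when $|S_{k-1}|\le2\sqrt n$.

By Kolmogorov's inequality, the event $\{\max_k|S_k|\le2\sqrt n\}$ has $Q$-probability at least $\frac34$, and hence $P$-probability at least $\frac12$. Its intersection with $\{\sum_kd_k\ge A\sqrt n\}$ has $P$-probability at least $\frac14$. The right-hand side is therefore at least $cA/8$, while the left-hand side is at most $2\|P-Q\|$. ∎

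## References

Atar, R. and Zeitouni, O. (1997). Exponential stability for nonlinear filtering. *Ann. Inst. H. Poincaré Probab. Statist.* **33**.

Birch, J. J. (1962). Approximations for the entropy for functions of Markov chains. *Ann. Math. Statist.* **33**.

Brown, L. D., Wang, Y. and Zhao, L. H. (2003). On the statistical equivalence at suitable frequencies of GARCH and stochastic volatility models with the corresponding diffusion model. *Statist. Sinica* **13**.

Chorin, A. J. and Lu, F. (2015). Discrete approach to stochastic parametrization and dimension reduction in nonlinear dynamics. *Proc. Natl. Acad. Sci. USA* **112**.

E, W., Liu, D. and Vanden-Eijnden, E. (2005). Analysis of multiscale methods for stochastic differential equations. *Comm. Pure Appl. Math.* **58** 1544–1585.

Fouque, J.-P., Lorig, M. and Sircar, R. (2016). Second order multiscale stochastic volatility asymptotics: stochastic terminal layer analysis and calibration. *Finance Stoch.* **20**. arXiv:1208.5802.

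Fukasawa, M. (2011). Asymptotic analysis for stochastic volatility: Edgeworth expansion. *Electron. J. Probab.* **16** 764–791.

García Trillos, C. A. (2015). A decreasing step method for strongly oscillating stochastic models. *Ann. Appl. Probab.* **25** 986–1029.

Hairer, M. and Mattingly, J. C. (2011). Yet another look at Harris' ergodic theorem for Markov chains. In *Seminar on Stochastic Analysis, Random Fields and Applications VI*. Birkhäuser.

Jacod, J. and Shiryaev, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer.

Khasminskii, R. Z. and Yin, G. (2004). On averaging principles: an asymptotic expansion approach. *SIAM J. Math. Anal.* **35**.

Kifer, Y. (2020). Strong diffusion approximation in averaging and value computation in Dynkin's games. arXiv:2011.07907.

Konakov, V., Mammen, E. and Woerner, J. (2014). Statistical convergence of Markov experiments to diffusion limits. *Bernoulli* **20**.

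Nenciu, G. (1993). Linear adiabatic theory. Exponential estimates. *Comm. Math. Phys.* **152**.

Nualart, D. (2006). *The Malliavin Calculus and Related Topics*, 2nd ed. Springer.

Pardoux, E. and Veretennikov, A. Y. (2003). On Poisson equation and diffusion approximation. II. *Ann. Probab.* **31** 1166–1192.

Pavliotis, G. A. and Stuart, A. M. (2007). Parameter estimation for multiscale diffusions. *J. Stat. Phys.* **127**.

Röckner, M. and Xie, L. (2021). Diffusion approximation for fully coupled stochastic differential equations. *Ann. Probab.* **49**.

Sarich, M., Noé, F. and Schütte, C. (2010). On the approximation quality of Markov state models. *Multiscale Model. Simul.* **8**.

Titulaer, U. M. (1978). A systematic solution procedure for the Fokker–Planck equation of a Brownian particle in the high-friction case. *Physica A* **91**.

Watanabe, S. (1987). Analysis of Wiener functionals (Malliavin calculus) and its applications to heat kernels. *Ann. Probab.* **15**.

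Xie, L. and Zhang, X. (2026). Uniform-in-time diffusion approximations for multiscale stochastic systems. arXiv:2604.00692.
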